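\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\wot}{\widehat{\otimes}}
\newcommand{\fA}{\mathfrak A}
\newcommand{\cT}{\mathcal T}
\newcommand{\cB}{\mathcal B}
\newcommand{\cJ}{\mathcal J}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}

\begin{document}
\title[Approximate amenability and pseudo-amenability]
{Approximate amenability does not imply pseudo-amenability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a separable, semisimple, approximately amenable Banach
algebra with no two-sided approximate identity. In particular, it is
not pseudo-amenable. The same algebra shows that approximate
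amenability passes neither from $A$ to $A\oplus A$ or $M_2(A)$, nor
along continuous homomorphisms with dense range.
\end{abstract}

\maketitle

Amenability of a Banach algebra, in the sense of Johnson \cite{Joh},
can be expressed through derivations or through bounded approximate
diagonals. Each description leads to a weaker notion when boundedness
is given up. The first leads to the approximate amenability of
Ghahramani and Loy \cite{GL}, and the second to the pseudo-amenability
of Ghahramani and Zhang \cite{GZ}. In examples, pseudo-amenability has
been the more generous of the two. Samei, Spronk and Stokke \cite{SSS}
established it for many Segal algebras in $L^1(G)$ and $A(G)$, by
showing that it follows from approximate biflatness together with an
approximate identity. They set approximate amenability aside, since
every example known at the time had a bounded approximate identity.

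This paper settles the basic question about the two notions:
\emph{is every approximately amenable Banach algebra pseudo-amenable?}
Behind it lies a more elementary one. An approximately amenable algebra
has a left approximate identity and a right approximate identity
\cite{GL}, whereas a pseudo-amenable algebra has a two-sided one.
\emph{Must an approximately amenable algebra have a two-sided
approximate identity?} These are Question 3 and the first part of
Question 4 in Zhang's survey \cite{Zha}.

The answers are positive for algebras with a central or a bounded
approximate identity \cite{GZ}. In the bounded case the two notions
agree; see the recent note \cite{GSZ}. The answers are also positive
for boundedly approximately contractible algebras \cite{CGZ}. The
closest work in the negative direction is that of Ghahramani and Read
\cite{GR}, who found approximately amenable algebras with no
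\emph{bounded} approximate identity. Their basic example is a $c_0$-sum
of amenable algebras with a bounded left approximate identity, and it
is pseudo-amenable. To our knowledge both questions have remained open.
We show that both have negative answers.

Section 2 contains two general observations. The first says that a
counterexample cannot have a bounded approximate identity on either
side (Proposition \ref{onesided}). In Section 3 we construct a
separable, semisimple Banach algebra $\fA$ from an increasing sequence
of finite-dimensional triangular algebras. In Section 4 we prove that
$\fA$ is approximately amenable (Theorem \ref{AAthm}).

In Section 5 we exhibit a single element $c\in\fA$ such that, for every
$x\in\fA$, one of $c-xc$ and $c-cx$ has norm at least $1/3$ (Theorem
\ref{mainthm}). It follows that $\fA\oplus\fA$ and $M_2(\fA)$ are not
approximately amenable (Corollary \ref{hered}). Failure for the direct
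sum of two different algebras was shown in \cite{GR}. Finally, we map
$\fA$ continuously onto a dense subalgebra of an algebra that is not
approximately amenable (Theorem \ref{densethm}). This answers
\cite[Question 8]{Zha} for approximate amenability and for
pseudo-amenability.

Two ideas are borrowed. Making an approximate identity expensive on one
side, by giving a large weight to the limiting behaviour of the columns
of a matrix, is the idea of \cite{GR}. The telescoping sum in Section 5
is modelled on an argument of Choi and Ghahramani \cite{CG}. We need an
algebra in which both sides are expensive, and the direct sum of two
one-sided examples loses approximate amenability. Our remedy is to let
one of them act on the other with infinite multiplicity.

\section{Preliminaries}

\subsection{Amenability properties}
Let $A$ be a Banach algebra. We write $A^\#=A\oplus_1\C1$ for its
unitization, $\chi$ for the character of $A^\#$ with kernel $A$, and
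$\pi$ for the product map on a projective tensor square. For a tensor
$m$ we put $[x,m]=x\cdot m-m\cdot x$, where
$x\cdot(s\otimes t)=xs\otimes t$ and $(s\otimes t)\cdot x=s\otimes tx$.
Approximate identities are not assumed to be bounded.

The algebra $A$ is \emph{pseudo-amenable} if there is a net $(m_i)$ in
$A\wot A$ with $[x,m_i]\to0$ and $\pi(m_i)x\to x$ for all $x\in A$.
Then $(\pi(m_i))$ is a two-sided approximate identity. The algebra is
\emph{approximately amenable} if every bounded derivation from $A$ into
a dual Banach bimodule is a pointwise norm limit of inner derivations.
By \cite[Theorem 2.1]{GLZ} and \cite[Proposition 2.6]{GL}, this is
equivalent to the following condition, that is, to pseudo-amenability
of $A^\#$:
\begin{itemize}
\item[(AA)] for every finite $F\subset A$ and $\epsilon>0$ there is
$m\in A^\#\wot A^\#$ with $\pi(m)=1$ and $\|[x,m]\|<\epsilon$ for all
$x\in F$.
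\end{itemize}
Our main theorem needs only the sufficiency of (AA), which is easy.
Extend a derivation $D$ to $A^\#$ by $D(1)=0$, letting $1$ act as the
identity on the module. If $s\otimes t\mapsto s\cdot D(t)$ sends $m$ to
$\xi$, then it sends $[x,m]$ to $x\cdot\xi-\xi\cdot x-D(x)$.

\subsection{Some Banach spaces}
Let
\[
\Lambda=\{(n,i)\in\N^2:1\le n\le i\},\qquad I=\{0\}\cup\Lambda .
\]
We call $n$ the \emph{scale} and $i$ the \emph{level} of $(n,i)$. Let
$\Lambda^n$ be the set of points of scale $n$ and $\Lambda_l$ the
finite set of points of level at most $l$. Put
$\Lambda^n_l=\Lambda^n\cap\Lambda_l$ and $I_l=\{0\}\cup\Lambda_l$.
Define
\[
E=\ell^\infty(I),\qquad Z=\ell^1(I;E).
\]
Let $\iota_s:E\to Z$ be the inclusion of the summand with index $s$. We
identify $E$ with $\iota_0E$. Thus $Z=V\oplus_1E$, where $V$ is the
$\ell^1$-sum of the spaces $V^n=\ell^1(\Lambda^n;E)$.

The unit vectors of $E$ are denoted by $e_t$ $(t\in I)$. We call the
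vectors $v=\iota_se_t$ \emph{coordinate vectors}, and write $v^*\in Z^*$
for the corresponding coordinate functionals. In particular, $e_t^*$
vanishes on $V$. The rank one operator $z\mapsto\phi(z)\xi$ is written
$\xi\odot\phi$.

Let $P_l$ be the coordinate projection of $E$ onto
$E_l=\ell^\infty(I_l)$, and let $Z_l=\ell^1(I_l;E_l)\subset Z$. Then
$Z_l=V_l\oplus_1E_l$, with
\[
V_l=\bigoplus_{n=1}^lV_l^n,\qquad
E_l=\C e_0\oplus\bigoplus_{n=1}^lY_l^n,
\]
where $V_l^n=\ell^1(\Lambda_l^n;E_l)$ and
$Y_l^n=\ell^\infty(\Lambda_l^n)$. The coordinate projections of $Z_l$
onto $V_l$, $V_l^n$, $\C e_0$ and $Y_l^n$ are denoted by $f$, $f_n$,
$D_0$ and $D_n$, respectively. We put
\[
D_{\le N}=\sum_{1\le n\le N}D_n,\qquad D_{>N}=\sum_{N<n\le l}D_n,
\]
and define $f_{\le N}$ and $f_{>N}$ likewise. All these projections are
contractive. For $x\in\cB(Z)$, we let $x^{(l)}\in\cB(Z_l)$ be the
compression of $x$ by the coordinate projection onto $Z_l$.

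\subsection{Two seminorms}
Throughout, $\|x\|$ denotes the operator norm of an operator $x$. For
$x$ in $\cB(Z)$ or $\cB(Z_l)$, put
\[
\nu(x)=\sum_t\|xe_t\|,\qquad
|x|=\sum_t\|xe_t-e_t^*(xe_t)e_t\|,\qquad
\|x\|_*=\|x\|+|x|,
\]
where $t$ runs over $I$ or $I_l$. Note that $\|x^{(l)}\|_*\le\|x\|_*$.

\begin{lem}\label{norms}
The space $\mathfrak B=\{x\in\cB(Z):|x|<\infty\}$ and the spaces
$\cB(Z_l)$ are Banach algebras under $\|\cdot\|_*$. Moreover, for
$x,y\in\cB(Z_l)$:
\begin{itemize}
\item[(i)] $\nu([x,y])\le2\|x\|_*\|y\|_*$, where $[x,y]=xy-yx$;
\item[(ii)] $\nu(xy)\le\|x\|\nu(y)$, and if $yE_l\subset E_l$ then
$\nu(xy)\le\nu(x)\|y\|$;
\item[(iii)] if $x$ vanishes on $V_l$, then $\|x\|_*\le2\nu(x)$.
\end{itemize}
\end{lem}

\begin{proof}
The projection $\Pi_t=1-e_t\odot e_t^*$ is contractive, and
$|x|=\sum_t\|\Pi_txe_t\|$. With $\lambda_t=e_t^*(xe_t)$ and
$\mu_t=e_t^*(ye_t)$ we have
\begin{align*}
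\Pi_txye_t&=\Pi_tx\,\Pi_tye_t+\mu_t\Pi_txe_t,\\
[x,y]e_t&=(x-\lambda_t)\Pi_tye_t-(y-\mu_t)\Pi_txe_t .
\end{align*}
The first identity gives $|xy|\le\|x\||y|+|x|\|y\|$, so $\|\cdot\|_*$
is submultiplicative. It is complete because $|\cdot|$ is lower
semicontinuous for the operator norm. The second identity gives (i).

The first inequality in (ii) is clear. For the second, expand
$ye_t=\sum_se_s^*(ye_t)e_s$ and use $\sum_t|e_s^*(ye_t)|\le\|y\|$.
In (iii), both $\|x\|$ and $|x|$ are at most $\nu(x)$.
\end{proof}

\section{Approximate amenability and pseudo-amenability}

In this section $A$ is an arbitrary Banach algebra. We first note that
the implication in \cite[Proposition 3.2]{GZ} from approximate
amenability to pseudo-amenability needs boundedness on one side only.

\begin{prop}\label{onesided}
If $A$ is approximately amenable and has a bounded left or right
approximate identity, then $A$ is pseudo-amenable.
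\end{prop}

\begin{proof}
By symmetry we may assume that $(w_i)$ is a left approximate identity
with bound $C$. Given $F$ and $\epsilon$, take
$m=\sum_ks_k\otimes t_k$ as in (AA), with
$\sum_k\|s_k\|\|t_k\|<\infty$. Put
$m_i=\sum_ks_kw_i\otimes w_it_k\in A\wot A$. Then
$\|[x,m_i]\|\le C^2\epsilon$ for $x\in F$.

The element $P=({\rm id}\otimes\chi)(m)$ satisfies
$xP=({\rm id}\otimes\chi)([x,m])$, so $\|xP\|\le\epsilon$ for $x\in F$.
Since $(w_i^2)$ is also a bounded left approximate identity,
\[
1-\pi(m_i)=\sum_ks_k(1-w_i^2)t_k=P(1-w_i^2)+o(1).
\]
Hence $\pi(m_i)x\to x$ and
$\limsup_i\|x-x\pi(m_i)\|\le(1+C^2)\epsilon$ for $x\in F$.
\end{proof}

For $A\oplus A$, the next observation is due to Ghahramani, Loy and
Zhang \cite{GLZ}.

\begin{prop}\label{matrices}
If $A\oplus A$, or $M_n(A)$ for some $n\ge2$, is approximately
amenable, then $A$ has a two-sided approximate identity.
\end{prop}

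\begin{proof}
Let $B$ be the algebra in question, viewing $A\oplus A$ as the diagonal
of $M_2(A)$. Then $B^\#$ consists of matrices over $A^\#$, and
$\Gamma(s\otimes t)=s_{11}t_{22}$ defines a bounded map
$B^\#\wot B^\#\to A^\#$. If $\pi(m)=1$, then $1-\Gamma(m)\in A$. For
$x\in A$, let $x_j\in B$ have $x$ in position $(j,j)$ and zeros
elsewhere. Then
\[
\Gamma([x_1,m])=x\Gamma(m),\qquad \Gamma([x_2,m])=-\Gamma(m)x .
\]
By (AA) for $B$, the elements $1-\Gamma(m)$ provide the approximate
identity.
\end{proof}

\section{The algebra $\fA$}

Put $R_n=8^n$. Let $\cT_l$ be the algebra of all $y\in\cB(Z_l)$ such
that
\[
yV_l^n\subset V_l^n,\qquad ye_0\in V_l,\qquad
yY_l^n\subset V_l+\C e_0+Y_l^n\qquad(1\le n\le l),
\]
with the norm $\|\cdot\|_*$. With respect to $Z_l=V_l\oplus E_l$ we
write
\[
y=\begin{pmatrix}T&u\\0&b\end{pmatrix},
\]
and we also regard $T$, $u$ and $b$ as operators on $Z_l$.

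We extend $y$ to $Z$ in two steps. Let $h_{n,l}\in E$ be the indicator
function of $\Lambda^n\setminus\Lambda_l$. First define
$\tilde b\in\cB(E)$ by
\begin{equation}\label{btilde}
\tilde b\zeta=bP_l\zeta+\sum_{n=1}^lR_n^{-1}\,
e_0^*(bD_nP_l\zeta)\,h_{n,l}.
\end{equation}
Then define $\Psi_l(y)$ on each summand of $Z$ by
\begin{equation}\label{Psi}
\Psi_l(y)\iota_s\zeta=
\begin{cases}
uP_l\zeta+\tilde b\zeta& s=0,\\
T\iota_sP_l\zeta& s\in\Lambda_l,\\
R_n^{-1}f_nuP_l\zeta+\iota_sP_i\tilde b\zeta& s=(n,i),\ i>l.
\end{cases}
\end{equation}
Here $f_n=0$ if $n>l$. Thus each summand of level greater than $l$
carries a truncated copy of $\tilde b$, and a copy of $f_nu$ reduced by
the factor $R_n$.

\begin{lem}\label{embed}
\begin{itemize}
\item[(i)] The map $\Psi_l:\cT_l\to\mathfrak B$ is a homomorphism of
norm at most $2$, and $\Psi_l(y)^{(l)}=y$.
\item[(ii)] The algebras $\fA_l=\Psi_l(\cT_l)$ increase with $l$.
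\item[(iii)] Let $x\in\fA_{l-1}$, and let $T,u,b$ be the entries of
$x^{(l)}\in\cT_l$. Then for $n\le l$ and $\zeta\in E_l$,
\[
T\iota_{(n,l)}\zeta=R_n^{-1}f_nu\zeta+\iota_{(n,l)}b\zeta,\qquad
e_{(n,l)}^*(b\zeta)=R_n^{-1}e_0^*(bD_n\zeta).
\]
\end{itemize}
\end{lem}

\begin{proof}
(i) The terms in \eqref{btilde} have disjoint supports, so
$\|\tilde b\|\le\|b\|$. As $Z$ is an $\ell^1$-sum, \eqref{Psi} defines
an operator with $\|\Psi_l(y)\|\le2\|y\|$. Its compression to $Z_l$ is
$y$. We have $\Psi_l(y)e_t=0$ for $t\notin I_l$, and
$\Psi_l(y)e_0=ye_0$. For $t\in\Lambda_l^n$,
\[
\Psi_l(y)e_t=ye_t+R_n^{-1}e_0^*(ye_t)h_{n,l}.
\]
The added coordinates are no larger in modulus than the coordinate at
$0$. Hence $|\Psi_l(y)|=|y|$, which gives the norm estimate.

Let $y'\in\cT_l$ have entries $T',u',b'$, so that $yy'$ has entries
$TT'$, $Tu'+ub'$ and $bb'$. Since $b'D_n=D_nb'+D_0b'D_n$ and $bD_0=0$,
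we have $bD_nb'=bb'D_n$. Also $\tilde b=\tilde bP_l$ and
$P_l\widetilde{b'}=b'P_l$. It follows from \eqref{btilde} that
\[
\tilde b\,\widetilde{b'}=\tilde bP_i\widetilde{b'}
=\tilde bb'P_l=\widetilde{bb'}\qquad(i\ge l).
\]
For $s=(n,i)$ with $i>l$, using $Tf_n=f_nT$, we get
\[
\Psi_l(y)\Psi_l(y')\iota_s\zeta
=R_n^{-1}f_n(Tu'+ub')P_l\zeta+\iota_sP_i\widetilde{bb'}\zeta .
\]
For $s=0$ we get $(Tu'+ub')P_l\zeta+\widetilde{bb'}\zeta$, and for
$s\in\Lambda_l$ we get $TT'\iota_sP_l\zeta$. So $\Psi_l$ is
multiplicative.

(ii) Let $x=\Psi_l(y)$ and $y'=x^{(l+1)}$. By \eqref{btilde} and
\eqref{Psi}, $y'$ belongs to $\cT_{l+1}$. Its entries $u'$ and $b'$ are
the restrictions to $E_{l+1}$ of $uP_l$ and $P_{l+1}\tilde b$. Formula
\eqref{btilde} at level $l+1$, applied to $b'$, gives back $\tilde b$.
Hence $\Psi_{l+1}(y')$ and $x$ agree on the summands with
$s\notin\Lambda_{l+1}$. For $s\in\Lambda_{l+1}$, the vector
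$x\iota_s\zeta$ lies in $Z_{l+1}$ and depends only on $P_l\zeta$, so
they agree on these summands as well.

(iii) These are \eqref{Psi} and \eqref{btilde} at level $l-1$, read at
the index $(n,l)$.
\end{proof}

\begin{dfn}
We let $\fA$ be the closure of $\bigcup_l\fA_l$ in
$(\mathfrak B,\|\cdot\|_*)$.
\end{dfn}

The algebra $\fA$ is separable, and every $x\in\fA$ satisfies
\begin{equation}\label{invariant}
xV^n\subset V^n\quad(n\ge1),\qquad xe_0\in V.
\end{equation}

\begin{prop}\label{semisimple}
The map $x\mapsto x|_V$ is injective on $\fA$, and $\fA$ is semisimple.
\end{prop}

\begin{proof}
Let $s,t\in I$, and let $v\in V^n$ be a coordinate vector. For
$x\in\bigcup_l\fA_l$, and hence by approximation for all $x\in\fA$, we
have $\|x\iota_s(1-P_l)\|\to0$ as $l\to\infty$, and
\begin{align*}
v^*(xe_t)&=R_n\lim_i v^*(x\iota_{(n,i)}e_t),\\
e_s^*(xe_t)&=\lim_i\,(\iota_{(1,i)}e_s)^*(x\iota_{(1,i)}e_t).
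\end{align*}
In view of \eqref{invariant}, if $x\ne0$ then $v^*(xw)\ne0$ for two
coordinate vectors $v,w$ lying in the same $V^n$. This proves the first
claim.

The operators $w\odot v^*$ and $w\odot w^*$ belong to $\fA$, as one
sees by taking $u=b=0$ in \eqref{Psi}. Moreover,
$(w\odot v^*)x(w\odot w^*)=v^*(xw)\,w\odot w^*$. So every non-zero
ideal contains a non-zero idempotent, and the radical is zero.
\end{proof}

\section{Approximate amenability of $\fA$}

Let $\cT_l^1=\cT_l+\C1\subset\cB(Z_l)$, again with the norm
$\|\cdot\|_*$. It consists of all operators that leave invariant the
spaces $V_l^n$, $V_l+\C e_0$ and $V_l+\C e_0+Y_l^n$. The scalar part of
$y\in\cT_l^1$ is $e_0^*(ye_0)$, which has modulus at most $\|y\|$. Thus
$\Psi_l$ extends to a unital homomorphism $\Psi_l:\cT_l^1\to\fA^\#$ of
norm at most $5$.

We shall verify (AA) with tensors coming from $\cT_l^1\wot\cT_l^1$.
Consider the following ideals of $\cT_l^1$:
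\begin{align*}
\cJ_1&=\{z\in\cT_l^1:zZ_l\subset V_l\},\\
\cJ_2&=\{z\in\cB(Z_l):zV_l=0,\ zZ_l\subset V_l+\C e_0\},\\
\cJ_3&=\{z\in\cT_l^1:z(V_l+\C e_0)=0\}.
\end{align*}
The product map splits over each of them. For $\cJ_1$ we average over a
finite group of isometries, as in \cite{GJW}. For the other two we use
the usual splitting for an algebra of nuclear operators.

\begin{lem}\label{split}
There are $\cT_l^1$-bimodule maps
$\sigma_j:\cJ_j\to\cT_l^1\wot\cT_l^1$ $(j=1,2,3)$ such that
$\pi\circ\sigma_j={\rm id}$ and
\[
\|\sigma_1(z)\|\le\|z\|_*,\qquad \|\sigma_2(z)\|\le4\nu(z),\qquad
\|\sigma_3(z)\|\le4\nu(z).
\]
\end{lem}

\begin{proof}
Let $G$ be the finite group of signed permutations of the coordinate
vectors of $V_l$ which are isometric and preserve every $V_l^n$. Extend
its elements by zero on $E_l$, so that $\|g\|_*=1$ for $g\in G$ and the
identity of $G$ is $f$. The group contains all changes of sign. It can
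also carry any coordinate vector of $V_l^n=\ell^1(\Lambda_l^n;E_l)$ to
any other. Hence it spans $\bigoplus_n\cB(V_l^n)=\cT_l^1f$. The tensor
$\Delta=|G|^{-1}\sum_{g\in G}g\otimes g^{-1}$ therefore commutes with
$\cT_l^1f$, and $\pi(\Delta)=f$. Put $\sigma_1(z)=\Delta\cdot z$. This
is a contractive right module map, and for $y\in\cT_l^1$,
\[
y\cdot\sigma_1(z)=(yf)\cdot\Delta\cdot z=\Delta\cdot(yfz)=\sigma_1(yz).
\]

Next, put
\begin{align*}
\sigma_2(z)&=\sum_{t\in I_l}(ze_t\odot e_0^*)\otimes(e_0\odot e_t^*),\\
\sigma_3(z)&=\sum_{n=1}^l\sum_{t\in\Lambda_l^n}
(ze_t\odot e_{(n,n)}^*)\otimes(e_{(n,n)}\odot e_t^*).
\end{align*}
For $z$ in the relevant ideal, all the factors lie in $\cT_l^1$. Both
maps are left module maps and right inverses of $\pi$. The bounds
follow from Lemma \ref{norms}(iii).

Let $y\in\cT_l^1$ and $y_{st}=e_s^*(ye_t)$. Then
\[
zye_t=\sum_sy_{st}\,ze_s,\qquad e_s^*\circ y=\sum_ty_{st}\,e_t^*,
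\]
which gives $\sigma_2(zy)=\sigma_2(z)\cdot y$. If $z\in\cJ_3$ and the
fixed index lies in $\Lambda_l^n$, then both sums may be restricted to
$\Lambda_l^n$. So $\sigma_3(zy)=\sigma_3(z)\cdot y$ as well.
\end{proof}

For $N\le k<l$, define $S_{N,k}\in\cT_l$ to be zero on $V_l$, and for
$\zeta\in E_l$ let
\[
(S_{N,k}\zeta)_{(n,i)}=\zeta_{(n,\min(i,k))}\qquad(n\le N),
\]
all other coordinates being zero. This is a contractive idempotent with
$\nu(S_{N,k})\le Nk$. The operator
\[
r_{N,k}=D_{\le N}-S_{N,k}
\]
is also idempotent. It maps $e_t$ to a multiple of $e_t$ unless
$t=(n,k)$ with $n\le N$, and so $\|r_{N,k}\|_*\le N+2$.

For $y,r\in\cB(Z_l)$, put
\[
\omega(y,r)=\|yr\|_*+\|ry\|_*+\nu([y,r]).
\]
By Lemma \ref{norms}, $\omega(y,r)\le4\|y\|_*\|r\|_*$. Define seminorms
on $\fA$ by
\begin{align*}
\alpha_N(x)&=\limsup_{l\to\infty}
\bigl(\omega(x^{(l)},D_{>N})+\nu(f_{>N}x^{(l)})\bigr),\\
\beta_{N,k}(x)&=\limsup_{l\to\infty}\omega(x^{(l)},r_{N,k}).
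\end{align*}

\begin{lem}\label{tails}
These seminorms are continuous. For every $x\in\fA$ we have
$\lim_N\alpha_N(x)=0$, and $\lim_k\beta_{N,k}(x)=0$ for each $N$.
\end{lem}

\begin{proof}
Since $\nu(f_{>N}y)\le|y|$, we have $\alpha_N(x)\le5\|x\|_*$. Also
$\beta_{N,k}(x)\le4(N+2)\|x\|_*$. It is therefore enough to check the
limits for $x\in\fA_j$.

Such an $x$ leaves $V$ invariant, kills $e_t$ for $t\notin I_j$, and
maps $E$ into $V_j+E$. By \eqref{btilde}, the $E$-component of any
vector in its range is constant on each $\Lambda^n\setminus\Lambda_j$,
and is zero on $\Lambda^n$ for $n>j$. Hence $\alpha_N(x)=0$ for
$N\ge j$.

The only possibly non-zero coordinates of $r_{N,k}\zeta$ are those at
$(n,i)$ with $n\le N$ and $i>k$, where its value is
$\zeta_{(n,i)}-\zeta_{(n,k)}$. So if $k>j$, then
$x^{(l)}r_{N,k}=0=r_{N,k}x^{(l)}$, and $\beta_{N,k}(x)=0$.
\end{proof}

The following estimate is the main step. In it, each large constant
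multiplies an error that is controlled by a later parameter. Put
$C_N=1+\sum_{n\le N}R_n$.

\begin{prop}\label{estimate}
Let $N\le M\le k$. There is a bounded sequence $(m_l)_{l>k}$ in
$\fA^\#\wot\fA^\#$ with $\pi(m_l)=1$ such that, for all $x\in\fA$,
\begin{multline}\label{key}
\limsup_{l\to\infty}\|[x,m_l]\|\\
\le350\Bigl(\alpha_N(x)+C_N\,\alpha_M(x)
+C_M\bigl(\beta_{N,k}(x)+\beta_{M,k}(x)\bigr)\Bigr).
\end{multline}
\end{prop}

\begin{proof}
Fix $l>k$, and abbreviate $S_{L,k}$ and $r_{L,k}$ to $S_L$ and $r_L$.
For $L\in\{N,M\}$, define elements of $\cT_l$ by
\[
\kappa_L=\sum_{n\le L}R_n\,\iota_{(n,l)}(1-f),\qquad
\eta_L=\sum_{n\le L}R_n\,e_0\odot e_{(n,l)}^* .
\]
Both have operator norm at most $C_L-1$, and $\nu(\eta_L)=C_L-1$. Put
$q_0=S_N+\eta_N$ and
\begin{align*}
p&=f+\kappa_N(D_0+S_M)\in\cJ_1,\\
q&=(1-\kappa_M)q_0\in\cJ_3,\\
z&=1-p-q-r_N-D_{>N}.
\end{align*}
Since $1=f+D_0+S_N+r_N+D_{>N}$, we have
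\[
z=D_0-\eta_N-\kappa_N(D_0+S_M)+\kappa_Mq_0\in\cJ_2 .
\]
We may therefore define
\[
U_l=\sigma_1(p)+\sigma_2(z)+\sigma_3(q)
+r_N\otimes r_N+D_{>N}\otimes D_{>N}
\]
and $m_l=(\Psi_l\otimes\Psi_l)(U_l)$. As $r_N$ and $D_{>N}$ are
idempotents, $\pi(U_l)=1$, and so $\pi(m_l)=1$.

We have $\nu(D_0+S_M)\le1+Mk$ and $\nu(q_0)\le Nk+C_N$. By Lemma
\ref{norms}, the numbers $\|p\|_*$, $\nu(q)$ and $\nu(z)$ are bounded
independently of $l$. By Lemma \ref{split}, the sequence $(m_l)$ is
bounded. Both sides of \eqref{key} are thus continuous seminorms in
$x$, and it suffices to prove \eqref{key} on $\bigcup_j\fA_j$.

Let $x$ lie in this union, and let $l$ be so large that
$x\in\fA_{l-1}$. Put $y=x^{(l)}$, with entries $T,u,b$. Then
\begin{equation}\label{relations}
[y,f]=-u,\qquad [y,\kappa_L]=f_{\le L}u,\qquad
[b,D_{\le N}+\eta_N]=0 .
\end{equation}
The first identity is immediate. The second follows from the first
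formula of Lemma \ref{embed}(iii), which gives
$y\kappa_L=f_{\le L}u+\kappa_Lb$, together with $\kappa_Ly=\kappa_Lb$.
For the third, we have $[b,D_{\le N}]=D_0bD_{\le N}$ and $b\eta_N=0$,
while the second formula of Lemma \ref{embed}(iii) gives
$\eta_Nb=D_0bD_{\le N}$.

Write $g=r_M+D_{>M}$, so that $p=f+\kappa_N-\kappa_Ng$. By
\eqref{relations},
\[
[y,p]=-f_{>N}u-f_{\le N}ug-\kappa_N[y,g].
\]
This operator vanishes on $V_l$. As $ug=f[y,g]$, we obtain
\begin{equation}\label{pest}
\nu([y,p])\le\nu(f_{>N}y)
+C_N\bigl(\nu([y,D_{>M}])+\nu([y,r_M])\bigr).
\end{equation}

Since $q_0=D_{\le N}+\eta_N-r_N$, the third identity in
\eqref{relations} gives $[y,q_0]=uq_0-[b,r_N]$. Using $\kappa_Mu=0$, we
get
\[
[y,q]=(1-\kappa_M)[y,q_0]-f_{\le M}uq_0
=f_{>M}uq_0-(1-\kappa_M)[b,r_N].
\]
Now $q_0$ maps $E_l$ into itself, $\|q_0\|\le C_N$, and
$[b,r_N]=(1-f)[y,r_N]$. By Lemma \ref{norms}(ii),
\begin{equation}\label{qest}
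\nu([y,q])\le C_N\,\nu(f_{>M}y)+C_M\,\nu([y,r_N]).
\end{equation}

The maps $\sigma_j$ are bimodule maps, and
\[
[y,z]=-[y,p]-[y,q]-[y,r_N]-[y,D_{>N}].
\]
So Lemmas \ref{split} and \ref{norms}(iii) give
\[
\|[y,U_l]\|\le6\nu([y,p])+8\nu([y,q])
+(N+6)\,\omega(y,r_N)+4\,\omega(y,D_{>N}).
\]
Inserting \eqref{pest} and \eqref{qest}, and using
$N+6\le C_N\le C_M$, we find that
\[
\limsup_l\|[x^{(l)},U_l]\|\le10\alpha_N(x)+14C_N\alpha_M(x)
+9C_M\bigl(\beta_{N,k}(x)+\beta_{M,k}(x)\bigr).
\]
Finally, $x=\Psi_l(x^{(l)})$, so
$[x,m_l]=(\Psi_l\otimes\Psi_l)([x^{(l)},U_l])$. Since
$\|\Psi_l\otimes\Psi_l\|\le25$, this proves \eqref{key}.
\end{proof}

\begin{thm}\label{AAthm}
The algebra $\fA$ is approximately amenable.
\end{thm}

\begin{proof}
Let $F\subset\fA$ be finite and let $\delta>0$. By Lemma \ref{tails} we
can choose, in this order, $N$, then $M\ge N$, then $k\ge M$, so that
for all $x\in F$,
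\[
\alpha_N(x)<\delta,\qquad C_N\alpha_M(x)<\delta,\qquad
C_M\bigl(\beta_{N,k}(x)+\beta_{M,k}(x)\bigr)<\delta .
\]
For large $l$, the tensor $m_l$ of Proposition \ref{estimate} satisfies
$\pi(m_l)=1$ and $\|[x,m_l]\|<1050\,\delta$ for all $x\in F$. Thus (AA)
holds.
\end{proof}

\section{Approximate identities and hereditary properties}

We now describe the elements of $\fA$ that admit no two-sided
approximate units. For $n\ge1$, let $v_n=\iota_{(n,n)}e_{(n,n)}$, and
put
\[
\xi_n=R_n^{-1}h_{n,n}\in E,\qquad
\psi_n=R_n^{-1}\sum_{i>n}(\iota_{(n,i)}e_0)^*\in Z^*,
\]
where the sum converges pointwise on $Z$. Put also $\xi_0=-e_0$ and
$\psi_0=-e_0^*$. Then $\|\xi_n\|=\|\psi_n\|=8^{-n}$ for all $n\ge0$.
For $n\ge1$, the elements
\[
a_n=\Psi_n(v_n\odot e_0^*),\qquad d_n=\Psi_n(e_0\odot e_{(n,n)}^*)
\]
have norm at most $4$ in $\fA$. So we may define
\[
a=\sum_{n\ge1}2^{-n}a_n,\qquad d=\sum_{n\ge1}2^{-n}d_n,\qquad c=a+d .
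\]

By \eqref{Psi}, $a_n=v_n\odot(e_0^*+\psi_n)$. For $d_n$ we have $T=u=0$
and $\tilde b=(e_0+\xi_n)\odot e_{(n,n)}^*$. In particular, $d_n$
leaves each summand of $Z$ invariant. Since $e_0+\xi_n$ vanishes at
every index $(j,j)$, we get $v_j^*\circ d_n=0$ for all $j$.
Consequently, for $n\ge1$,
\begin{equation}\label{entries}
\begin{aligned}
de_{(n,n)}&=2^{-n}(e_0+\xi_n),&\qquad ae_{(n,n)}&=0,\\
v_n^*\circ a&=2^{-n}(e_0^*+\psi_n),&\qquad v_n^*\circ d&=0 .
\end{aligned}
\end{equation}
For $n\ge0$, let
\[
\zeta_n=2^ne_{(n,n)}-2^{n+1}e_{(n+1,n+1)},\qquad
\phi_n=2^nv_n^*-2^{n+1}v_{n+1}^*,
\]
where the first terms are omitted when $n=0$. Then
$\|\zeta_n\|=\|\phi_n\|=2^{n+1}$.

\begin{lem}\label{telescope}
For every bounded operator $X:E\to Z$,
\[
e_0^*(Xe_0)=\sum_{n\ge0}
\bigl(\psi_n(Xd\zeta_n)+\phi_n(aX\xi_{n+1})\bigr).
\]
\end{lem}

\begin{proof}
By \eqref{entries}, $d\zeta_n=\xi_n-\xi_{n+1}$ and
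$\phi_n\circ a=\psi_n-\psi_{n+1}$ for all $n\ge0$. So the $n$th term of
the series is $\psi_n(X\xi_n)-\psi_{n+1}(X\xi_{n+1})$. It remains to
note that $\psi_0(X\xi_0)=e_0^*(Xe_0)$ and $\psi_n(X\xi_n)\to0$.
\end{proof}

\begin{thm}\label{mainthm}
The separable, semisimple Banach algebra $\fA$ is approximately
amenable, and
\[
\max\bigl(\|c-xc\|_*,\ \|c-cx\|_*\bigr)\ge\tfrac13\qquad(x\in\fA).
\]
In particular, $\fA$ has no two-sided approximate identity and is not
pseudo-amenable.
\end{thm}

\begin{proof}
By Proposition \ref{semisimple} and Theorem \ref{AAthm}, only the
inequality remains. Let $x\in\fA$ and $X=(1-x)|_E$. By
\eqref{invariant}, $e_0^*(Xe_0)=1$. By \eqref{entries},
$d\zeta_n=c\zeta_n$ and $\phi_n\circ a=\phi_n\circ c$. Hence Lemma
\ref{telescope} gives
\begin{align*}
1&\le\sum_{n\ge0}2^{n+1}\bigl(8^{-n}\|c-xc\|+8^{-n-1}\|c-cx\|\bigr)\\
&=\tfrac83\|c-xc\|+\tfrac13\|c-cx\|.
\end{align*}
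So the inequality holds even in the operator norm.
\end{proof}

Theorem \ref{mainthm} and Proposition \ref{matrices} have the following
consequences.

\begin{cor}\label{hered}
\begin{itemize}
\item[(i)] Neither $\fA\oplus\fA$ nor $M_n(\fA)$ $(n\ge2)$ is
approximately amenable. Thus approximate amenability can be lost by
tensoring with the two-dimensional algebra $\C\oplus\C$.
\item[(ii)] The unital pseudo-amenable algebra $\fA^\#$ has a closed
ideal of codimension one with no two-sided approximate identity.
\end{itemize}
\end{cor}

Amenability passes along continuous homomorphisms with dense range
\cite{Joh}. Neither of its two unbounded versions does so, even for
unital algebras.

\begin{thm}\label{densethm}
There is an injective contractive homomorphism from $\fA$ onto a dense
subalgebra of a Banach algebra $B$ that is not approximately amenable.
Its extension $\fA^\#\to B^\#$ has dense range. Here $\fA^\#$ is both
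approximately amenable and pseudo-amenable, while $B^\#$ is neither.
\end{thm}

\begin{proof}
Let $Z'=V+\C e_0$. By \eqref{invariant}, each $x\in\fA$ maps $Z'$ into
$V$ and induces an operator $\dot x$ on $Z/V=E$. The map
\[
\Theta:\fA\to\cB(Z')\oplus_\infty\cB(E),\qquad
\Theta(x)=(x|_{Z'},\dot x),
\]
is a contractive homomorphism, and it is injective by Proposition
\ref{semisimple}. Let $B$ be the closure of its range. Then $B^\#$ acts
on $Z'$ and on $E$, and in both actions $e_0^*(se_0)=\chi(s)$ for
$s\in B^\#$.

On $Z'$ we have $e_0^*\circ d=0$, so $a_nd=v_n\odot(\psi_n\circ d)$
there. Also $a_n$ acts as zero on $Z/V$. Therefore
$\|\Theta(a_nd)\|\le8^{-n}\|d\|$, and the series
\[
a'=\sum_{n\ge1}4^n\,\Theta(a_nd)
\]
converges in $B$. Both $\Theta(a)$ and $a'$ act as zero on $E$. On
$Z'$ we have
\begin{equation}\label{aprime}
\psi_0\circ d=0,\qquad
\psi_n\circ d=4^{-n}\,v_n^*\circ a'\quad(n\ge1).
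\end{equation}

Suppose that $m\in B^\#\wot B^\#$ satisfies $\pi(m)=1$ and
$\|[s,m]\|\le\epsilon$ for $s\in\{\Theta(a),\Theta(d),a'\}$. Let $X$ be
the image of $m$ under the contractive bimodule map
\[
B^\#\wot B^\#\to\cB(E,Z'),\qquad
s\otimes t\mapsto(se_0)\odot(e_0^*\circ t),
\]
in which $s$ acts on $Z'$ and $t$ acts on $E$. Then
$e_0^*(Xe_0)=\chi(\pi(m))=1$, and
\[
\|aX\|\le\epsilon,\qquad\|a'X\|\le\epsilon,\qquad
\|dX-X\dot d\|\le\epsilon .
\]
Since $\dot d\zeta_n=d\zeta_n$, it follows from \eqref{aprime} that
\[
|\psi_n(Xd\zeta_n)|\le(8^{-n}+4^{-n})\,2^{n+1}\epsilon\qquad(n\ge0).
\]
Lemma \ref{telescope} now gives
\[
1\le\epsilon\sum_{n\ge0}2^{n+1}\bigl(8^{-n}+4^{-n}+8^{-n-1}\bigr)
=7\epsilon .
\]
So $B$ fails (AA). The statements about unitizations follow from the
criterion (AA) and from the fact that an algebra is approximately
amenable exactly when its unitization is \cite[Proposition 2.4]{GL}.
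\end{proof}

\begin{rem}
Two narrower questions are not answered here. We do not know whether an
approximately amenable algebra that has a two-sided approximate
identity must be pseudo-amenable. Nor do we know whether Theorem
\ref{mainthm} has an analogue for boundedly approximately amenable
algebras, where the approximating inner derivations must be uniformly
bounded. The estimate \eqref{key} provides no such bound.
\end{rem}

\end{document}
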